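\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\FFw}{\FF_\omega}
\newcommand{\GGw}{\mathscr{G}_\omega}
\newcommand{\Ew}{\mathbf{E}_\omega}
\newcommand{\Graphs}{\mathbf{Graphs}}
\newcommand{\Fields}{\mathbf{Fields}}
\newcommand{\Graphsw}{\Graphs_\omega}
\newcommand{\Fieldsw}{\Fields_\omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

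\title{From graphs to fields by cube roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the category of graphs embeds fully faithfully
in the category of fields, by a functor that on countable graphs
is computable and has a computable inverse.
The embedding theorem is due to Fried and Koll\'ar, and its effective form
to Miller, Poonen, Schoutens, and Shlapentokh.
Our field is obtained from a rational function field over $\Q$ by adjoining
one cube root for each vertex and one for each pair of vertices.
The only geometry needed is a count of zeros and poles
on the curves $y^3=tx^9+t^2$.
\end{abstract}

\maketitle

%**********************************************************************
\section{Introduction}

\subsection{A functor from graphs to fields}

Write $\Graphs$ for the category of simple graphs, of any cardinality,
with the injections preserving both adjacency and nonadjacency as morphisms.
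Write $\Fields$ for the category of fields and their homomorphisms.
We give a new proof of the following theorem and of its effective form.

\begin{theorem}[\cite{FK}, {\cite[Theorem~1.1]{MPSS}}]
\label{T:fully faithful}
The category $\Graphs$ admits a fully faithful functor $\FF$ to $\Fields$.
\end{theorem}

The functor is given by a formula.
For a graph $G=(V,E)$, let $\binom V2$ be the set of unordered pairs
of distinct vertices, and take an indeterminate $x_a$
for each $a \in V \sqcup \binom V2$. Put
\begin{equation}
\label{E:parameters}
  t_i \colonequals 2 \quad (i \in V), \qquad\qquad
  t_{\{i,j\}} \colonequals
  \begin{cases}
    x_i+x_j+1 & \text{if } \{i,j\} \in E,\\
    x_i+x_j   & \text{if } \{i,j\} \notin E.
  \end{cases}
\end{equation}
Then
\[
  \FF(G) = \Q\Bigl(x_a,\ \sqrt[3]{t_a x_a^9+t_a^2}
           \ :\ a \in V \sqcup \tbinom V2\Bigr).
\]
Let $Y_t$ be the curve $y^3=tx^9+t^2$.
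We will see that the points of $Y_2$ over $\FF(G)$ correspond to the vertices,
and that exactly one of $Y_{x_i+x_j+1}$ and $Y_{x_i+x_j}$ has a point,
according to whether $i$ and $j$ are adjacent.

\subsection{Computable functors}

Let $\Graphsw$ and $\Fieldsw$ be the full subcategories of graphs and fields
with domain $\omega=\{0,1,2,\ldots\}$.
After a coding of elements, $\FF$ restricts to a functor
$\FFw \colon \Graphsw \to \Fieldsw$.
Let $\Ew$ be the full subcategory of $\Fieldsw$
on the fields isomorphic to some $\FFw(G)$.

\begin{theorem}[{\cite[Theorem~1.2]{MPSS}}]
\label{T:computable}
There is a functor $\GGw \colon \Ew \to \Graphsw$ such that
\begin{enumerate}[\upshape (a)]
\item both $\FFw$ and $\GGw$ are computable;
\item $\GGw\FFw = 1_{\Graphsw}$, and there is a computable isomorphism
of functors $\theta \colon \FFw\GGw \to 1_{\Ew}$.
\end{enumerate}
\end{theorem}

\subsection{Computable model theory}

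Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS} showed that
many computability-theoretic features of arbitrary countable structures
already occur among graphs.
Theorem~\ref{T:computable} carries their result over to fields,
which are therefore complete in the sense of \cite[Definition~1.21]{HKSS}.

\begin{theorem}[{\cite[Theorem~1.7]{MPSS}}]
\label{T:complete}
For each nontrivial countable structure $\calA$, there is a nontrivial
countable field $F$ of characteristic~$0$ with $\Spec F=\Spec \calA$.
If $\calA$ is computable, then $F$ can be taken computable and such that
\begin{enumerate}[\upshape (a)]
\item $F$ and $\calA$ have equal $\bfd$-computable dimension
for every Turing degree $\bfd$;
\item for each $a \in \calA$ there is $b \in F$ such that
$(F,b)$ and $(\calA,a)$ have equal computable dimension;
\item for each $S \subseteq \calA$ there is $U \subseteq F$ that has
the same degree spectrum as $S$ and is intrinsically c.e.\ if $S$ is.
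\end{enumerate}
\end{theorem}

\subsection{Related work}

Fried and Koll\'ar \cite{FK} proved Theorem~\ref{T:fully faithful}
using infinite towers of radicals.
Pr\"ohle \cite{Pr} developed that method further,
and Kaplan and Shelah \cite{KS} simplified it for the purpose of realizing
automorphism groups. These papers do not treat computability.
Coding an edge by a radical of $x_i+x_j$ or of $x_i+x_j+1$
occurs in \cite{FS} and \cite{KS}, respectively.

The closest work is that of Miller, Poonen, Schoutens, and Shlapentokh
\cite{MPSS}, and we keep their plan: the vertices are the points of one curve,
each pair of vertices contributes a point on one of two further curves,
and the graph is recovered by searching for these points.
The notion of computable functor and the deduction of
Theorem~\ref{T:complete} are also theirs.
They use a plane quartic and a separate pencil of plane quartics.
To find the points on these curves they need Poonen's construction of curves
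without automorphisms, specialization arguments to separate the members
of the pencil, Hurwitz's formula, the de Franchis--Severi theorem,
and congruence and real obstructions to rational points.

What is new here is the use of twists of a single curve $y^3=x^9+1$
for both vertices and pairs, and this removes the need for those results.
The curve has automorphisms, but they can be found by hand,
and none survives over the fields that we use.
One valuation for each parameter $t$ then does three jobs:
it excludes points of $Y_t$ over the ground field,
it separates $Y_t$ from the other twists,
and it excludes the automorphisms that invert $x$.

The individual devices are not new.
Adjoining one curve at a time, which here replaces the de Franchis--Severi
theorem, was used by Miller and Schoutens \cite[\S2]{MS} for Fermat curves.
Lemma~\ref{L:no points} is the familiar argument that $X^3+2Y^3+4Z^3$
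has no nontrivial rational zero.
Lemma~\ref{L:maps} is classical in substance: its first step is the count
behind Hurwitz's formula and the Mason--Stothers inequality,
and its second is the usual way to bound the number of fixed points
of an automorphism. We prove both lemmas in full.

Theorem numbers in \cite{MPSS} refer to the 2015 preprint, and like
that version we work in characteristic~$0$.
The journal version also proves completeness in positive characteristic,
which we do not address.

\subsection{Structure of the paper}

After the definitions in Section~\ref{S:notation},
Section~\ref{S:curves} studies the curves $Y_t$.
Sections \ref{S:construction}, \ref{S:computability}, and~\ref{S:consequences}
prove Theorems \ref{T:fully faithful}, \ref{T:computable},
and~\ref{T:complete}, in that order.

%**********************************************************************
\section{Notation and definitions}
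\label{S:notation}

\subsection{Fields and curves}
\label{S:facts}

All fields have characteristic~$0$, and all valuations take values in
$\Z\cup\{\infty\}$.
Let $C$ be a smooth projective curve over an algebraically closed field $\kbar$.
Counting zeros and poles with multiplicity, we use three textbook facts
(see \cite[Chapters 1, 3, and~4]{St}).
\begin{itemize}
\item A nonconstant function $h$ on $C$ has
$\deg h \colonequals [\kbar(C):\kbar(h)]$ zeros and equally many poles.
\item If $\ord_P h = n \ne 0$, then $\ord_P dh = n-1$.
If $h$ is regular at $P$, then so is $dh$.
\item A triple cover $y^3=f(x)$ of $\PP^1$ is totally ramified over the points
where the order of $f$ is prime to~$3$, and is unramified elsewhere.
\end{itemize}

\subsection{Computable category theory}

Following \cite[\S3]{MPSS}, we identify a structure on $\omega$
with its atomic diagram.
A functor $\mathscr H$ between categories of such structures is
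\defi{computable} if one Turing functional computes $\mathscr H(S)$ from $S$
for all objects $S$, and another computes $\mathscr H(g)$ from
$S \oplus g \oplus S'$ for all morphisms $g \colon S \to S'$.
An isomorphism of functors $\theta$ is \defi{computable}
if $\theta_S$ and $\theta_S^{-1}$ are computable uniformly from $S$.

\subsection{Computable model theory}

These terms are needed only for Theorem~\ref{T:complete}.
Languages are computable.
A structure $\calA$ is \defi{trivial} if, for some finite subset,
all permutations fixing that subset pointwise are automorphisms.
Its \defi{spectrum} $\Spec\calA$ is the set of Turing degrees
of its copies on~$\omega$.
Its \defi{$\bfd$-computable dimension} is the number of its computable copies
up to $\bfd$-computable isomorphism; we omit $\bfd$ when it is $\boldsymbol 0$.
The \defi{degree spectrum} of $S\subseteq\calA$ is the set of degrees of the
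images of $S$ under isomorphisms onto computable copies of $\calA$,
and $S$ is \defi{intrinsically c.e.} if all these images are c.e.

%**********************************************************************
\section{Curves}
\label{S:curves}

\subsection{One curve}

For a field $k$ and $t \in k^\times$, let $Y_t$ be the affine curve
\[
  y^3 = tx^9+t^2 .
\]
The right side has simple roots, so it is not a cube in $\kbar(x)$.
Hence $1,y,y^2$ is a basis both of the function field $k(Y_t)$ over $k(x)$
and of $\kbar(Y_t)$ over $\kbar(x)$.
It follows that $k(Y_t)\cap\kbar=k(x)\cap\kbar=k$;
that is, $k$ is algebraically closed in $k(Y_t)$.

\begin{lemma}
\label{L:no points}
If $k$ has a valuation $w$ with $w(t)=1$, then $Y_t(k)=\emptyset$.
\end{lemma}

\begin{proof}
For $u \in k$, the value $w(tu^9+t^2)$ is $1+9w(u)$ if $w(u) \le 0$,
and is $2$ otherwise. Neither is divisible by~$3$.
\end{proof}

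\begin{lemma}
\label{L:maps}
Let $s,t \in k^\times$, and let $(u,v)$ be a point of $Y_s$ over
$k(Y_t)=k(x,y)$ that is not in $Y_s(k)$.
Then $u=\lambda x^\eta$ for some $\eta=\pm1$ and some $\lambda \in k$
with $\lambda^9 = st^{-\eta}$.
\end{lemma}

\begin{proof}
The function $u$ is nonconstant, since otherwise $u$ and $v$ would be
algebraic over~$k$ and so would lie in $k$.
Let $C$ be the smooth projective model of $Y_t$ over $\kbar$.
The triple cover $x \colon C \to \PP^1$ is ramified exactly at the
nine points $P_1,\ldots,P_9$ above the roots of $x^9+t$.
These are fixed by a generator $\sigma$ of its Galois group.

\emph{Step 1: The degree $m$ of $u$ is at most $3$.}
The differential $dx$ has nine double zeros and three double poles,
so it has $12$ more zeros than poles.
The same is true of $du$, because $du/dx$ is a nonzero function.
Now $u^9+s=v^3/s$ has $9m$ zeros, and the order $n$ of each is
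a multiple of~$3$.
At such a zero, $du=d(u^9+s)/(9u^8)$ has order $n-1 \ge 2n/3$.
So $du$ has at least $6m$ zeros.
A pole of $u$ of order $n$ is a pole of $du$ of order $n+1 \le 2n$,
so $du$ has at most $2m$ poles.
Therefore $6m-2m \le 12$.

\emph{Step 2: $u$ is a fractional linear function of $x$.}
Choose $c \in \kbar$ different from all the $u(P_i)$, and let $h=1/(u-c)$.
Then $h$ has at most three poles, none of them at a $P_i$.
Thus $h-\sigma h$ has at most six poles but vanishes at all nine $P_i$,
so it is~$0$. Hence $u \in \kbar(x)$, and $m=3\,[\kbar(x):\kbar(u)]$.
By Step~1,
\[
  u=\frac{\alpha x+\beta}{\gamma x+\delta}
  \qquad\text{for some $\alpha,\beta,\gamma,\delta \in \kbar$
  with $\alpha\delta \ne \beta\gamma$.}
\]

\emph{Step 3: The coefficients.}
As a function on $\PP^1$, $u^9+s$ has nine simple zeros.
It is a cube on~$C$, so these zeros are branch points,
and hence they are the nine roots of $x^9+t$.
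Therefore $(\alpha x+\beta)^9+s(\gamma x+\delta)^9$
is a constant multiple of $x^9+t$.
Its coefficients of $x$ and $x^2$ give
\[
  \alpha\beta^8=-s\gamma\delta^8,
  \qquad
  \alpha^2\beta^7=-s\gamma^2\delta^7 .
\]
If $\alpha\beta \ne 0$, then division gives $\alpha/\beta=\gamma/\delta$,
a contradiction. So $\alpha\beta=\gamma\delta=0$,
which forces $\beta=\gamma=0$ or $\alpha=\delta=0$.
Thus $u=\lambda x^\eta$ with $\eta=\pm1$ and
$\lambda \in k(Y_t) \cap \kbar = k$.
At $P_1$ we have $x^9=-t$ and $u^9=-s$, so $\lambda^9=st^{-\eta}$.
\end{proof}

\subsection{Many curves}

Given a family $(t_a)_{a \in A}$ in $k^\times$, define
\[
  k_A \colonequals k(x_a : a \in A)[y_a : a \in A]
      \big/ \bigl(y_a^3-t_ax_a^9-t_a^2 : a \in A\bigr),
\]
and define $k_B\subseteq k_A$ in the same way for $B\subseteq A$.
For finite $B$ and $a \in B$, we have
\begin{equation}
\label{E:one at a time}
  k_B = k_{B\setminus\{a\}}(Y_{t_a}),
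  \qquad\text{with coordinates $x_a,y_a$.}
\end{equation}
By induction, $k_B$ is a field in which $k$ is algebraically closed.
Taking unions extends this statement and \eqref{E:one at a time}
to infinite $B$.

\begin{lemma}
\label{L:many curves}
Suppose that $1$ is the only ninth root of unity in $k$.
Let $s \in k^\times$.
Suppose that for each $a \in A$ there is a valuation $w_a$ on $k$ such that
$w_a(t_a)=1$, and such that $w_a(s)=0$ if $s\ne t_a$. Then
\[
  Y_s(k_A) = Y_s(k) \cup \{(x_a,y_a) : t_a=s\}.
\]
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear.
Given $(u,v) \in Y_s(k_A) \setminus Y_s(k)$,
choose a minimal finite $B$ with $u,v \in k_B$, and choose $a \in B$.
Lemma~\ref{L:maps} over $k_{B\setminus\{a\}}$ gives
$u=\lambda x_a^\eta$ with $\lambda^9=st_a^{-\eta}$.
Being algebraic over $k$, the element $\lambda$ lies in $k$.
So $9$ divides $w_a(s)-\eta$, which forces $s=t_a$ and $\eta=1$.
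Now $\lambda^9=1$, so $u=x_a$.
Finally, $v/y_a$ is a cube root of unity, so it lies in $k$ and equals~$1$.
\end{proof}

%**********************************************************************
\section{Construction of the functor}
\label{S:construction}

\subsection{Construction}

Let $G=(V,E)$ be a graph.
For $e \in \binom V2$, let $\epsilon_e$ be $1$ if $e\in E$ and $0$ otherwise.
The parameters \eqref{E:parameters} are then
$t_i=2$ and $t_e=x_i+x_j+\epsilon_e$ for $e=\{i,j\}$.
Form $K \colonequals \Q_V$ from the family $(t_i)_{i\in V}$ in $\Q^\times$,
and then form $\FF(G) \colonequals K_{\binom V2}$
from the family $(t_e)$ in $K^\times$.
Equivalently, with $A=V \sqcup \binom V2$ and $R=\Q(x_a : a \in A)$,
\begin{equation}
\label{E:presentation}
  \FF(G) = R[y_a : a \in A] \big/ \bigl(y_a^3-t_ax_a^9-t_a^2 : a \in A\bigr).
\end{equation}

A morphism $g \colon G \to G'$ acts injectively on vertices and on pairs,
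and the substitution $x_a \mapsto x_{g(a)}$ sends $t_a$ to $t_{g(a)}$.
So $(x_a,y_a) \mapsto (x_{g(a)},y_{g(a)})$ defines a homomorphism
$\FF(g) \colon \FF(G) \to \FF(G')$. This makes $\FF$ a functor.

\subsection{Properties}

\begin{proposition}
\label{P:points}
Let $G=(V,E)$ be a graph.
\begin{enumerate}[\upshape (i)]
\item \label{I:vertices}
The points of $Y_2$ over $\FF(G)$ are the $(x_i,y_i)$ for $i \in V$.
\item \label{I:pairs}
Let $e=\{i,j\} \in \binom V2$ and $\epsilon \in \{0,1\}$.
If $\epsilon=\epsilon_e$, then $(x_e,y_e)$ is the only point of
$Y_{x_i+x_j+\epsilon}$ over $\FF(G)$.
If $\epsilon \ne \epsilon_e$, then this curve has no point over $\FF(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{L:no points} and~\ref{L:many curves},
with the $2$-adic valuation on $\Q$, give
$Y_2(K)=\{(x_i,y_i) : i \in V\}$.

Let $T$ be the set of elements $x_i+x_j+\epsilon$ of $K$,
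for $\{i,j\} \in \binom V2$ and $\epsilon \in \{0,1\}$;
different choices of $(\{i,j\},\epsilon)$ give different elements.
Fix $t=x_i+x_j+\epsilon\in T$.
By \eqref{E:one at a time}, $K=k(Y_2)$ with $k=\Q_{V\setminus\{i\}}$
and coordinates $x_i,y_i$.
Choose $P \in Y_2(\kbar)$ at which $x_i$ takes the value $-x_j-\epsilon$.
This value is transcendental over $\Q$, so it is not a branch point,
and $t$ has a simple zero at~$P$.
Any other element of $T \cup \{2\}$ either lies in $k^\times$
or has the form $x_i+x_l+\epsilon'$,
with value $x_l-x_j+\epsilon'-\epsilon \ne 0$ at $P$.
So $\ord_P$ is a valuation on $K$ that is $1$ on $t$
and $0$ on the rest of $T \cup \{2\}$.

Since $\Q$ is algebraically closed in $K$,
the only ninth root of unity in $K$ is $1$.
Thus Lemma~\ref{L:many curves} applies over $K$ to each $s \in T \cup \{2\}$:
\[
  Y_s(\FF(G)) = Y_s(K) \cup \bigl\{(x_e,y_e) : e\in\tbinom V2,\ t_e=s\bigr\}.
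\]
For $s=2$ the second set is empty, which gives \eqref{I:vertices}.
For $s \in T$ the first set is empty by Lemma~\ref{L:no points},
which gives \eqref{I:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fully faithful}]
The functor is faithful because $\FF(g)(x_i)=x_{g(i)}$.
To see that it is full, let $f \colon \FF(G) \to \FF(G')$ be a homomorphism.
It maps points of $Y_2$ injectively to points of $Y_2$,
so by Proposition~\ref{P:points}\eqref{I:vertices}
there is an injection $g$ of vertex sets with
$(f(x_i),f(y_i))=(x_{g(i)},y_{g(i)})$.
For each pair $e=\{i,j\}$, the point $(f(x_e),f(y_e))$ lies on $Y_{f(t_e)}$,
and $f(t_e)=x_{g(i)}+x_{g(j)}+\epsilon_e$.
By Proposition~\ref{P:points}\eqref{I:pairs} for $G'$,
we have $\epsilon_{g(e)}=\epsilon_e$,
and that point is $(x_{g(e)},y_{g(e)})$.
So $g$ is a morphism of graphs, and $f$ agrees with $\FF(g)$
on all the generators.
\end{proof}

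\begin{remark}
As in \cite{MPSS}, the field of a countable graph embeds in $\R$:
send the $x_a$ to algebraically independent real numbers
and the $y_a$ to the real cube roots.
\end{remark}

%**********************************************************************
\section{Computability}
\label{S:computability}

\subsection{Coding the functor}

Let $V=\omega$.
By \eqref{E:presentation}, each element of $\FF(G)$ has a unique normal form:
an $R$-linear combination of monomials in the $y_a$ with all exponents
at most~$2$.
The field $R$ is computable, and the set of normal forms does not depend on $G$.
Fix a computable bijection between this set and $\omega$ that gives
$x_i$ the code $3i$ and $y_i$ the code $3i+1$, for $i\in\omega$.
Identifying elements with their codes turns $\FF$ into a functor
$\FFw \colon \Graphsw \to \Fieldsw$.

This functor is computable.
Normal forms are added coefficientwise.
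They are multiplied using the rules $y_a^3=t_ax_a^9+t_a^2$,
which takes finitely many queries to $G$.
The map $\FFw(g)$ just renames the variables according to $g$.

\subsection{Construction of the inverse functor}

Let $F \in \Ew$. Order $\omega\times\omega$ by the sum of the coordinates,
breaking ties by the first coordinate.
By Proposition~\ref{P:points}\eqref{I:vertices}, $Y_2(F)$ is infinite;
list it in increasing order as $(x_i^F,y_i^F)$ for $i \in \omega$.
For $e=\{i,j\}$, Proposition~\ref{P:points}\eqref{I:pairs} shows that
there is exactly one triple $(\epsilon,x_e^F,y_e^F)\in\{0,1\}\times F^2$ with
\[
  (x_e^F,y_e^F) \in Y_{x_i^F+x_j^F+\epsilon}(F).
\]
Let $\GGw(F)$ be the graph on $\omega$ whose edges are the pairs
with $\epsilon=1$.
The graph and all these points are found by searches,
uniformly in an oracle for $F$.

\begin{lemma}
\label{L:theta}
The assignment $(x_a,y_a) \mapsto (x_a^F,y_a^F)$ defines an isomorphism
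$\theta_F \colon \FFw(\GGw(F)) \to F$.
It and its inverse are computable uniformly from $F$.
\end{lemma}

\begin{proof}
Choose a graph $H\in\Graphsw$ and an isomorphism $\psi \colon \FFw(H) \to F$.
By Proposition~\ref{P:points}\eqref{I:vertices}, there is a permutation $g$
of $\omega$ such that $\psi$ sends $(x_{g(i)},y_{g(i)})$ to $(x_i^F,y_i^F)$.
By Proposition~\ref{P:points}\eqref{I:pairs},
$g$ is an isomorphism $\GGw(F) \to H$,
and $\psi$ sends $(x_{g(e)},y_{g(e)})$ to $(x_e^F,y_e^F)$.
So $\psi \circ \FFw(g)$ is the required isomorphism.
To compute $\theta_F$, evaluate a normal form in $F$ at the $x_a^F$ and $y_a^F$.
To compute $\theta_F^{-1}$, search for a preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:computable}]
For $f \colon F \to F'$ in $\Ew$,
Theorem~\ref{T:fully faithful} gives a unique morphism
$g \colon \GGw(F) \to \GGw(F')$ with
\[
  \FFw(g) = \theta_{F'}^{-1} \circ f \circ \theta_F .
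\]
Put $\GGw(f) \colonequals g$.
By uniqueness $\GGw$ is a functor, and the displayed equation says that
$\theta$ is natural.
Evaluating the right side at $x_i$ yields $x_{g(i)}$, and hence $g(i)$.
So Lemma~\ref{L:theta} shows that $\GGw$ and $\theta$ are computable.

Finally, let $F=\FFw(G)$. Our choice of codes makes $(x_i,y_i)$ the $i$th point
of $Y_2(F)$. Hence $\GGw(F)=G$ and $\theta_F$ is the identity.
The displayed equation then gives $\GGw(\FFw(g))=g$ for all morphisms $g$,
so $\GGw\FFw=1_{\Graphsw}$.
\end{proof}

%**********************************************************************
\section{Consequences in computable model theory}
\label{S:consequences}

As in \cite{MPSS}, the passage to arbitrary structures uses two published
results, neither of which concerns fields.
The first is \cite[Theorem~3.1]{HKSS}: the statement of
Theorem~\ref{T:complete} is true with ``graph'' in place of
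``field of characteristic~$0$''.
The second is Knight's theorem \cite[Theorem~4.1]{Kn}:
the spectrum of a nontrivial structure is closed upward.

\begin{proof}[Proof of Theorem~\ref{T:complete}]
By the first result, we may assume that $\calA$ is a nontrivial graph
$G \in \Graphsw$. Let $F=\FFw(G)$.
This field is nontrivial, since its automorphisms fix the infinite set $\Q$
pointwise.
For each copy $H$ of $G$ we have $\FFw(H) \equiv_T H$
by Theorem~\ref{T:computable}, so $\Spec G \subseteq \Spec F$.
Each copy $F'$ of $F$ computes the copy $\GGw(F')$ of $G$,
so Knight's theorem gives $\Spec F \subseteq \Spec G$.
From now on, let $G$ be computable, so that $F$ is computable too.

(a) Both functors preserve computable objects and $\bfd$-computable
isomorphisms between them, and $\theta_{F'}$ is computable when $F'$ is.
So they induce mutually inverse bijections between the $\bfd$-computable
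isomorphism classes of computable copies of $G$ and those of $F$.

(b) The same argument applies to $(G,i)$ and $(F,x_i)$, using the maps
$(H,j) \mapsto (\FFw(H),x_j)$ and $(F',x_j^{F'}) \mapsto (\GGw(F'),j)$.

(c) Let $U=\{x_i : i \in S\}$.
An isomorphism $f$ from $F$ onto a computable field $F'$ gives an isomorphism
$g=\GGw(f)$ from $G$ onto a computable graph,
and every such $g$ arises in this way, from $f=\FFw(g)$.
Since $f=\theta_{F'}\circ\FFw(g)$ and $x_j$ has code $3j$,
\[
  f(U)=\theta_{F'}\bigl(\{3j : j \in g(S)\}\bigr).
\]
Here $\theta_{F'}$ is a computable permutation of $\omega$.
So $f(U) \equiv_T g(S)$, and $f(U)$ is c.e.\ if and only if $g(S)$ is.
\end{proof}

%**********************************************************************
\begin{thebibliography}{MPSS}

\bibitem[FK]{FK}
E.~Fried and J.~Koll\'ar,
\emph{Automorphism groups of fields},
Universal algebra (Esztergom, 1977),
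Colloq. Math. Soc. J\'anos Bolyai, vol.~29, North-Holland, 1982, 293--303.

\bibitem[FS]{FS}
H.~Friedman and L.~Stanley,
\emph{A Borel reducibility theory for classes of countable structures},
J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem[HKSS]{HKSS}
D.~R. Hirschfeldt, B.~Khoussainov, R.~A. Shore, and A.~M. Slinko,
\emph{Degree spectra and computable dimensions in algebraic structures},
Ann. Pure Appl. Logic \textbf{115} (2002), 71--113.

\bibitem[KS]{KS}
I.~Kaplan and S.~Shelah,
\emph{Automorphism towers and automorphism groups of fields without Choice},
arXiv:1004.1810.

\bibitem[Kn]{Kn}
J.~F. Knight,
\emph{Degrees coded in jumps of orderings},
J. Symbolic Logic \textbf{51} (1986), 1034--1042.

\bibitem[MPSS]{MPSS}
R.~Miller, B.~Poonen, H.~Schoutens, and A.~Shlapentokh,
\emph{A computable functor from graphs to fields},
arXiv:1510.07322v1 (2015);
revised version in J. Symbolic Logic \textbf{83} (2018), 326--348.

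\bibitem[MS]{MS}
R.~Miller and H.~Schoutens,
\emph{Computably categorical fields via Fermat's Last Theorem},
Computability \textbf{2} (2013), 51--65; arXiv:1212.6751.

\bibitem[Pr]{Pr}
P.~Pr\"ohle,
\emph{Does the Frobenius endomorphism always generate a direct summand
in the endomorphism monoids of fields of prime characteristic?},
Bull. Austral. Math. Soc. \textbf{30} (1984), 335--356.

\bibitem[St]{St}
H.~Stichtenoth,
\emph{Algebraic function fields and codes}, 2nd ed.,
Graduate Texts in Mathematics, vol.~254, Springer, 2009.

\end{thebibliography}

\end{document}
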